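\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathbb H}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\Sk}{\mathfrak S_k}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
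\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title{The Du Bois Complexes of Higher Secant Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_k$ be the variety of $k$-secant $(k-1)$-planes to a smooth curve of genus $g$, embedded by a complete series of degree at least $2g+2k-1$. We determine which cohomology sheaves of the Du Bois complexes of $\sigma_k$ are non-zero, and we find their supports. In particular $\sigma_k$ is always pre-$1$-Du Bois, but for $k\geq3$ it is not pre-$2$-Du Bois unless it fills the ambient space. The same failure occurs for all sufficiently positive embeddings of every projective variety of positive dimension.
\end{abstract}

\maketitle

\section{The Result}

All varieties in this paper are complex. For $X\subset\PP^r$ let $\sigma_k=\sigma_k(X)$ be the closure of the union of the linear spans of $k$ points of $X$. Thus $\sigma_1=X$, and $\sigma_j=\emptyset$ for $j\leq0$. A variety $Y$ carries Du Bois complexes $\DB^p_Y$ \cite{DB}, which have coherent cohomology and equal $\Omega^p_Y$ when $Y$ is smooth. Following \cite{SVV}, $Y$ is \emph{pre-$m$-Du Bois} if $\cH^i(\DB^p_Y)=0$ for all $i\geq1$ and $p\leq m$. For secant varieties of curves, the case $p=0$ is a theorem of Ein, Niu and Park:

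\begin{thm}[\cite{ENP}]\label{enpdb}
Let $C\subset\PP^r$ be a smooth curve of genus $g$, embedded by a complete series of degree at least $2g+2k-1$. Then $\sigma_k$ is normal and $\DB^0_{\sigma_k}\simeq\OO_{\sigma_k}$.\qed
\end{thm}

For sufficiently positive embeddings of a smooth variety $X$, the Du Bois property was proved by Chou and Song \cite{CS} when $k=2$, and by Choi, Lacini, Park and Sheridan \cite{CLPS} when $\dim X\leq2$ or $k\leq3$. For secant lines, Olano, Raychaudhury and Song were able to treat every $p$:

\begin{thm}[\cite{ORS}]\label{ors}
If $X$ is smooth and its embedding is sufficiently positive, then $\sigma_2(X)$ is pre-$m$-Du Bois for all $m$.\qed
\end{thm}

The question of pre-$m$-Du Bois singularities for the higher secant varieties is raised by Chen, Dirks, Olano and Raychaudhury \cite[\S6]{CDOR}; see also \cite{CLPS}. We answer it completely for curves, under the hypothesis of Theorem~\ref{enpdb}.

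\begin{thm}\label{main}
Let $C\subset\PP^r$ be a smooth curve of genus $g$, embedded by a complete series of degree at least $2g+2k-1$, and assume $\sigma_k\neq\PP^r$. For $i\geq1$,
$$\cH^i(\DB^p_{\sigma_k})\neq0\quad\Longleftrightarrow\quad i\leq k-2\ \text{ and }\ i<p\leq2k-1-i .$$
When this sheaf is non-zero, its support is $\sigma_{k-1-i}$.
\end{thm}

\begin{cor}\label{predb}
Under the same hypotheses $\sigma_k$ is pre-$1$-Du Bois, and it is pre-$2$-Du Bois if and only if $k\leq2$. If $g=0$, then $\sigma_k$ is pre-$1$-rational in the sense of \cite{SVV}, and it is pre-$2$-rational if and only if $k\leq2$.
\end{cor}

The non-vanishing passes to varieties of any dimension, so that no amount of positivity extends Theorem~\ref{ors} to any $k\geq3$.

\begin{thm}\label{anyX}
Let $X\subset\PP^r$ be an irreducible variety which some linear projection maps dominantly to a rational normal curve of degree $2k$. If $1\leq i\leq k-2$ and $i<p\leq2k-1-i$, then the support of $\cH^i(\DB^p_{\sigma_k(X)})$ contains $\sigma_{k-1-i}(X)$. In particular, for $k\geq3$ the variety $\sigma_k(X)$ is not pre-$2$-Du Bois.
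\end{thm}

\begin{rem}\label{sharp}
Theorem~\ref{anyX} applies whenever $X$ is embedded by the complete series of $A^{2k}\otimes B$ with $h^0(A)\geq2$ and $h^0(B)\geq1$. This includes all Veronese embeddings of degree at least $2k$. The number $2k$ is sharp, because $\sigma_k=\PP^r$ for the rational normal curve of degree $2k-1$. That curve is the only case excluded in Theorem~\ref{main}.
\end{rem}

The nearest result of this kind is due to Kim, Perlman and Raychaudhury \cite{KPR}: generic determinantal varieties of rank at least two are pre-$2$-Du Bois but not pre-$3$-Du Bois. Their proof uses a small resolution and Bott's theorem. Bertram's resolution of $\sigma_k$ \cite{Be} is not small, and the cohomology of its fibers enters the direct images of its sheaves of forms. For $k=2$ and $p=0$ this is why $\sigma_2$ has non-rational singularities when $g>0$ \cite{Ve}. We cancel the cohomology of the fibers with an explicit complex, and then rewrite what remains on symmetric products of $C$. The obstruction that survives is a space of twisted pluricanonical forms on $C$.

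In higher dimension our results leave one value of $m$ undecided.

\begin{ques}
Let $X$ be smooth and sufficiently positively embedded, with $\dim X=2$ or $k=3$. Is $\sigma_k(X)$ pre-$1$-Du Bois?
\end{ques}

\section{The Proof}

Let $C$ be a smooth projective curve of genus $g$, with canonical bundle $K$ and symmetric products $C_m$. Fix $k\geq1$. Unless another bound is stated, $L$ is a line bundle of degree at least $2g+2k-1$, and $V=H^0(C,L)$.

An effective divisor $\xi$ of degree at most $2k$ spans a subspace $\spn\xi=H^0(L|_\xi)^*\subset V^*$ of dimension $\deg\xi$. For $0\leq m\leq k$ put
$$B_m=\{(\xi,\mu)\in C_m\times V^*:\mu\in\spn\xi\}.$$
This is a vector bundle over $C_m$, and the image of the projection $t:B_m\to V^*$ is the affine cone $\hs_m$ over $\sigma_m$. For divisors of degree at most $k$ we have $\spn\xi\cap\spn{\xi'}=\spn{\min(\xi,\xi')}$. Hence each $\mu\in\hs_k$ determines a divisor $\xi_\mu$ such that
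\begin{equation}\label{minimal}
\mu\in\spn\xi\iff\xi\geq\xi_\mu\qquad(\deg\xi\leq k).
\end{equation}
For $0\neq v\in V$, the slice $\{\mu(v)=1\}$ of $\hs_k$ is an affine open subset of $\sigma_k$, which we call a \emph{chart}.

We need Bertram's recursive description of the secant varieties in the following form; compare \cite{Be} and \cite[Proposition 3.13]{ENP}.

\begin{lemma}\label{terracini}
Let $1\leq j\leq m\leq k$ and $Z=\hs_j\setminus\hs_{j-1}$. Then $Z$ is smooth of dimension $2j$, and $(\eta,\mu)\mapsto(\xi_\mu+\eta,\mu)$ identifies $C_{m-j}\times Z$ with the reduced preimage of $Z$ in $B_m$. The differential of $t$ identifies the normal space to this preimage at $(\eta,\mu)$ with $\spn{2\xi_\mu+\eta}/\spn{2\xi_\mu}$, which is the span of $\eta$ in $H^0(L(-2\xi_\mu))^*$.
\end{lemma}

\begin{proof}
A tangent vector to $B_m$ at $(\xi,\mu)$ is a pair $(\theta,\nu)\in\Hom(\OO(-\xi),\OO_\xi)\times V^*$ with $\nu=\mu\circ\theta$ on $H^0(L(-\xi))$. Since $\xi_\mu$ is minimal, $\mu$ generates the dual of $L|_{\xi_\mu}$ as a module. So the image of $dt$ is $\spn{\xi+\xi_\mu}$. For $m=j$ this shows that $t$, which is proper and bijective over $Z$, is an isomorphism there. The description of the preimage now follows from \eqref{minimal}. Its normal space has dimension $m-j$ and surjects onto $\spn{2\xi_\mu+\eta}/\spn{2\xi_\mu}$, which has the same dimension.
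\end{proof}

We now build a model for $\DB^p$. For a word $w\in\{0,*,1\}^k$, let $|w|$ be the number of letters $*$, and let $C^w$ be the product of copies of $C$ indexed by the positions $u$ with $w_u\neq0$. For $x\in C^w$ put $\xi_w(x)=\sum_{w_u=1}x_u$, and define
$$Y_w=\{(x,\mu)\in C^w\times V^*:\mu\in\spn{\xi_w(x)}\}.$$
This is a vector bundle over $C^w$ with a proper map $t$ to $\hs_k$. Changing a letter $w_u=*$ to $1$ gives an inclusion $Y_w\to Y_{w'}$. Changing it to $0$ gives a map which forgets $x_u$. The words index the cells of the cube $[0,1]^k$, and we use the signs of its cellular complex. The group $\Sk$ permutes the positions, with the signs given by the orientations of the cells. Put
$$\cK^p=\Big(\Tot\bigoplus_wRt_*\Omega^p_{Y_w}[-|w|]\Big)^{\Sk}.$$
Here direct images are computed by Godement resolutions, so that pull-backs are maps of complexes. This is a variant of the alternating complex of Goryunov and Mond \cite{GM}.

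\begin{prop}\label{model}
Pull-back gives a quasi-isomorphism $\DB^p_{\hs_k}\simeq\cK^p$. The same holds for a chart, with each $Y_w$ replaced by its smooth slice $\{\mu(v)=1\}$.
\end{prop}

\begin{proof}
By \cite{HJ}, $\DB^p$ is the derived direct image in the Zariski topology of the $h$-sheafification of $\Omega^p$. Write $\QQ_h(Y)$ for the $h$-sheaf of $\QQ$-vector spaces freely generated by $Y$. It suffices to show that
$$\Big(\bigoplus_w\QQ_h(Y_w)[|w|]\Big)_{\Sk}\longrightarrow\QQ_h(\hs_k)$$
is a quasi-isomorphism, and remains one over any subvariety of $\hs_k$. Valuation rings $R$ with algebraically closed fraction field $F$ form a conservative family of points for the $h$-topology \cite{GK}, and the stalk of $\QQ_h(Y)$ at $R$ has basis $Y(R)$. The stalk of our complex is therefore a direct sum over $\mu\in\hs_k(R)$.

By the valuative criterion and by \eqref{minimal} over $F$, the summand of $\mu$ is spanned by those $x\in C^w(F)$ with $\xi_w(x)\geq\xi_\mu$. Let $P$ be the two-term complex with basis $o$ and $[x]$ in degree $0$, basis $e_x$ in degree $-1$, and $de_x=[x]-o$, where $x$ runs over $C(F)$. Let $o,e_x,[x]$ correspond to the letters $0,*,1$. The summand of $\mu$ then consists of the multiples of the monomial $\xi_\mu$ in $\Sym^kP$, so it is isomorphic to $\Sym^{k-\deg\xi_\mu}P$. As $P\simeq\QQ$, this is a resolution of $\QQ$.
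\end{proof}

If $w$ has $m$ letters $1$, the quotient of $Y_w$ by the permutations of these positions is the smooth variety $C^{|w|}\times B_m$, and invariant forms are forms on the quotient. Thus we also have
\begin{equation}\label{unordered}
\cK^p\simeq\Tot\bigoplus_{e+m\leq k}\big(Rt_*\Omega^p_{C^e\times B_m}\big)^{\mathrm{sgn}}[-e],
\end{equation}
where $\mathrm{sgn}$ denotes the part which is alternating in $x_1,\dots,x_e$. The differential is the alternating sum over $u$ of the pull-back by ``add $x_u$ to $\xi$'' minus the pull-back by ``forget $x_u$''.

Suppose $(C',L')$ is a second pair satisfying our degree bound, $f:C\to C'$ is finite, and $f^*L'\subset L$. Since $f^*f_*\xi\geq\xi$, the map $f$ and the linear map $V^*\to H^0(L')^*$ induce maps between the varieties $Y_w$ of the two pairs, and likewise between the $B_m$. Proposition~\ref{model} is compatible with these maps.

Scaling on $V^*$ grades the cohomology of the cone by weight. The central computation is:

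\begin{thm}\label{cone}
The groups $\HH^i(\hs_k,\DB^p)$ have the following properties.
\begin{enumerate}
\item They vanish if $i\geq1$ and $i\geq\min(p,k)$.
\item The part of weight $0$ is $\CC$ for $i=p=0$, and is zero otherwise.
\item Let $k\geq2$. The part of weight $1$ is $V$ for $i=0$ and $p\in\{0,1\}$, is $H^0(K^k\otimes L)$ for $i=k-1$ and $p\in\{k,k+1\}$, and is zero otherwise. A map $f$ as above acts in degree $k-1$ by pull-back of $k$-differentials.
\end{enumerate}
\end{thm}

The proof needs some vanishing on symmetric products. Let $E_{a,L}$ be the bundle on $C_a$ with fibers $H^0(L|_\xi)$, let $N_{a,L}=\det E_{a,L}$, and let $T_{a,L}$ be the descent of $L^{\boxtimes a}$. The last two are the alternating and invariant parts of the direct image of $L^{\boxtimes a}$. For non-special $L$ they have no higher cohomology, and their sections are $\wedge^aH^0(L)$ and $S^aH^0(L)$. The divisor $H_x=x+C_{a-1}$ is ample, and $N_{a,L}(H_x)=N_{a,L(x)}$. For $a\geq1$ put $Q_a=E_{a,\OO}/\OO$; the trace makes it a direct summand of $E_{a,\OO}$. Addition maps between symmetric products are denoted by $\alpha$.

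\begin{thm}[{\cite[Theorem 4.1]{ENP}}]\label{enp}
Let $b\geq1$, $e\geq0$ and $\deg L\geq2g+2b-1+e$. Let $M$ be the kernel of $H^0(L)\otimes\OO\to E_{b,L}$. Then
$H^s(C_b,\wedge^jM\otimes N_{b,L}\otimes N_{b,\OO})=0$ for $s\geq\max(1,j-e)$.\qed
\end{thm}

We extend this to allow factors $E_{a,K}$, at a cost of two in the degree for each factor.

\begin{prop}\label{vanishing}
Let $a,s\geq1$ and $b,q\geq0$. If $\deg L\geq2g-1+a+b+2q-s$, then
$$H^s\big(C_a,N_{a,L}\otimes\wedge^bQ_a\otimes E_{a,K}^{\otimes q}\big)=0.$$
\end{prop}

\begin{proof}
\underline{$q=0$, $s=1$}: If $b=0$ then $L$ is non-special, and if $b\geq a$ the bundle is zero. Otherwise consider $\alpha:C_b\times C_{a-b}\to C_a$. The natural map $\wedge^bE_{a,\OO}\to\alpha_*(N_{b,\OO}\boxtimes\OO)$ is an isomorphism. Indeed, in a local coordinate $z$ it sends the basis $z^{i_1}\wedge\dots\wedge z^{i_b}$ to the Schur polynomials of the partitions in a $b\times(a-b)$ box, and these form a basis of the target. The direct image of $\alpha^*N_{a,L}$ on $C_b$ is $N_{b,L}\otimes\wedge^{a-b}M$, and the higher direct images vanish. So our group is a summand of $H^1(C_b,\wedge^{a-b}M\otimes N_{b,L}\otimes N_{b,\OO})$, which is zero by Theorem~\ref{enp} with $e=a-b-1$.

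\smallskip
\underline{$q=0$, $s\geq2$}: We use induction on $a$, the case $a=1$ being trivial. Put $\cF_L=N_{a,L}\otimes\wedge^bQ_a$ and consider
$$0\to\cF_L\to\cF_{L(x)}\to\cF_{L(x)}|_{H_x}\to0.$$
On $H_x\cong C_{a-1}$ the bundle $N_{a,L(x)}$ restricts to $N_{a-1,L}$, and $Q_a$ restricts to an extension of $Q_{a-1}$ by $\OO_{C_{a-1}}(-H_x)$. So the third term is an extension of $N_{a-1,L}\otimes\wedge^bQ_{a-1}$ by $N_{a-1,L(-x)}\otimes\wedge^{b-1}Q_{a-1}$. Neither has an $H^{s-1}$, by induction. Hence $H^s(\cF_L)$ injects into $H^s(\cF_{L(x)})$. Repeating this and applying Serre vanishing gives the claim.

\smallskip
\underline{$q\geq1$}: Now put $\cF_L=N_{a,L}\otimes\wedge^bQ_a\otimes E_{a,K}^{\otimes(q-1)}$ and $d=2g-3+a+b+2q$. By induction on $q$,
\begin{equation}\label{slope}
H^u(\cF_{L'})=0\quad\text{whenever }u\geq1\text{ and }\deg L'\geq d-u,
\end{equation}
and our hypothesis is $\deg L\geq d+2-s$. Let $D\subset C\times C_a$ be the universal divisor. The last term of
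$$0\to(K\boxtimes\cF_L)(-D)\to K\boxtimes\cF_L\to(K\boxtimes\cF_L)|_D\to0$$
has the same cohomology as $\cF_L\otimes E_{a,K}$. The first term restricts to $\cF_{L(-x)}$ on $\{x\}\times C_a$, so it has no $H^{s+1}$ by \eqref{slope} and the Leray spectral sequence. If $s\geq2$, the middle term has no $H^s$ by \eqref{slope}, and we are done.

If $s=1$, the spaces $H^0(\cF_{L(-x)})$ form a subbundle $\mathcal U$ of $H^0(\cF_L)\otimes\OO_C$, and we must show that $H^1(K\otimes\mathcal U)\to H^1(K)\otimes H^0(\cF_L)$ is onto. By Serre duality this says that these spaces together span $H^0(\cF_L)$. Choose distinct points $x_0,\dots,x_a$. The divisors $H_{x_0},\dots,H_{x_a}$ have no common point, so their Koszul complex is exact. By \eqref{slope}, $H^u(\cF_{L(-\zeta)})=0$ for $u\geq1$ and $\deg\zeta=u+1$. Therefore $\bigoplus_lH^0(\cF_{L(-x_l)})\to H^0(\cF_L)$ is onto.
\end{proof}

\begin{lemma}\label{product}
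Let $\deg L\geq2g+2k-1$, and let $a,b,c,q\geq0$ with $b+q=k$ and $a+c\geq1$. On $C_a\times C_c$ put
$$\cG=(N_{a,L}\boxtimes T_{c,L})\otimes\alpha^*\big(\wedge^bQ_{a+c}\otimes S^qE_{a+c,K}\big).$$
Then $H^s(\cG)=0$ if $s\geq c+\max(1,a-b)$, and also if $s\geq a+c$.
\end{lemma}

\begin{proof}
Suppose $a\geq1$. On $C_a\times\{\eta\}$ the bundles $\alpha^*Q_{a+c}$ and $\alpha^*E_{a+c,K}$ surject onto $Q_a$ and $E_{a,K}$, and the kernels are filtered by line bundles $\OO(-H_y)$ with $y\in\eta$. So the restriction of $\cG$ is filtered by bundles $N_{a,L'}\otimes\wedge^{b'}Q_a\otimes S^{q'}E_{a,K}$ with $b'\leq b$, $q'\leq q$ and
$$\deg L'=\deg L-(b-b')-(q-q')\geq2g-1+b+b'+2q'.$$
By Proposition~\ref{vanishing} these have no cohomology in degrees $\geq\max(1,a-b)$. The Leray spectral sequence for the projection to $C_c$ gives the first range, which contains the second.

If $a=0$ the first range exceeds the dimension. The second follows from the case $(1,c-1)$, because $\cG$ is a summand of the direct image of its pull-back to $C\times C_{c-1}$.
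\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Let $E_w$ and $M_w$ be the bundles on $C^w$ with fibers $H^0(L|_{\xi_w})$ and $H^0(L(-\xi_w))$, so that $0\to M_w\to V\otimes\OO\to E_w\to0$ is exact. The $p$-forms of weight $n$ on $Y_w$ form a bundle on $C^w$, which is filtered with quotients
$$\Omega^q_{C^w}\otimes\wedge^{p-q}E_w\otimes S^{n-p+q}E_w\qquad(0\leq q\leq k).$$
Resolve the last two factors by their Koszul complexes. The resulting terms are
\begin{equation}\label{terms}
\Omega^q_{C^w}\otimes\wedge^aM_w\otimes S^cM_w\otimes\wedge^{p-q-c}V\otimes S^{n-p+q-a}V,
\end{equation}
in degree $-a-c$. All of this is compatible with the maps between the $Y_w$ and with $\Sk$. By Proposition~\ref{model} we are reduced to computing
$$A(q,a,c)=\Big(\Tot\bigoplus_wR\Gamma\big(C^w,\Omega^q\otimes\wedge^aM_w\otimes S^cM_w\big)[-|w|]\Big)^{\Sk}.$$

Let $D\subset(C_a\times C_c)\times C$ be the universal divisor of degree $a+c$, and let $D_u$ be its pull-back to $C_a\times C_c\times C^w$ by the coordinate $x_u$. As $L(-\xi_w)$ is non-special, $\wedge^aM_w\otimes S^cM_w$ is the derived direct image on $C^w$ of
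$$(N_{a,L}\boxtimes T_{c,L})\Big(-\sum_{w_u=1}D_u\Big).$$
We push forward to $C_a\times C_c$ instead. With $\pi:C_a\times C_c\times C\to C_a\times C_c$ the projection, put
$$\cP_0=\big[\OO\oplus R\pi_*\OO(-D)\to R\pi_*\OO\big],\qquad
\cP_1=\big[R\pi_*K(-D)\to R\pi_*K\big],$$
where the targets are placed in degree one. The summand $\OO$ corresponds to the letter $0$, the terms twisted by $-D$ to the letter $1$, and the targets to the letter $*$. By the K\"unneth formula the total complex over all $w$ becomes $N_{a,L}\boxtimes T_{c,L}$ tensored with the part of $(\cP_0\oplus\cP_1)^{\otimes k}$ having $q$ factors $\cP_1$. To see this on the level of complexes, use the \v Cech complexes of a fixed affine cover of $C$ and their tensor products; their terms are flat. Since $1$-forms anticommute, the invariant part of this tensor power is $\Sym^{k-q}\cP_0\otimes\wedge^q\cP_1$.

If $a=c=0$, then $\cP_0\simeq\CC$ and $\cP_1\simeq0$. So $A(0,0,0)\simeq\CC$, and $A(q,0,0)\simeq0$ for $q>0$. These terms contribute only to $\HH^0$. If $a+c\geq1$, then $\cP_0\simeq\alpha^*Q_{a+c}[-1]$ and $\cP_1\simeq\alpha^*E_{a+c,K}[-1]$. The shift exchanges symmetric and exterior powers, so
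$$A(q,a,c)\simeq R\Gamma(C_a\times C_c,\cG)[-k],$$
with $\cG$ as in Lemma~\ref{product} and $b=k-q$. Thus \eqref{terms} contributes to $\HH^i$ through $H^s(\cG)$, where $s=i-k+a+c$. It can do so only if $p\geq q+c$ and $b\leq a+c-1$.

If $i\geq k$, then $s\geq a+c$. If $i\geq p$, then
$$s\geq c+(a+c-b)\geq c+\max(1,a-b).$$
In both cases Lemma~\ref{product} applies, which proves (1).

In weight $0$ only $a=c=0$ occurs, which proves (2). In weight $1$ the terms with $a=c=0$ give $V$ for $p=0,1$. The remaining terms have $(a,c)=(1,0)$ and $p=q$, or $(a,c)=(0,1)$ and $p=q+1$. Since $Q_1=0$ they vanish unless $q=k$, and then they equal $R\Gamma(C,K^k\otimes L)[1-k]$. The bundle $K^k\otimes L$ is non-special, so we obtain the groups in (3). Finally, each step in weight $1$ is compatible with $f$, and the map induced on $\cP_1\simeq K[-1]$ is $df$.
\end{proof}

The first of these classes can be seen by hand.

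\begin{ex}
For the rational normal quartic, $\sigma_2\subset\PP^4$ is a cubic with transversal $A_1$ singularities along $C$. Hence $\DB^2_{\sigma_2}$ is the sheaf of reflexive $2$-forms, which is the twisted tangent sheaf $\Theta_{\sigma_2}(-2)$. The sequence
$0\to\Theta_{\sigma_2}\to\Theta_{\PP^4}|_{\sigma_2}\to\mathcal I_{C/\sigma_2}(3)\to0$
shows that $H^1(\DB^2_{\sigma_2}(1))$ is the six-dimensional space of quadrics through $C$ modulo the five partial derivatives of the cubic. It has dimension one, as does $H^0(K^2\otimes L)$.
\end{ex}

We next pass from the vertex of the cone to the other strata. The method is that of formal functions, used for $p=0$ in \cite{Ul}, \cite{ENP} and \cite{ENP2}.

\begin{prop}\label{strata}
Let $1\leq j<k$ and $\ell=k-j$. Let $U$ be the complement of $\sigma_{j-1}$ in a chart of $\sigma_k$, and let $Z=U\cap\sigma_j$.
\begin{enumerate}
\item For $i\geq\ell$, the sheaf $\cH^i(\DB^p_U)$ vanishes near $Z$.
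\item If $\ell\geq2$, then $\cH^{\ell-1}(\DB^p_U)$ surjects onto a vector bundle $\cV^p$ on $Z$ which fits into an exact sequence
$$0\to\Omega_Z^{p-\ell}\otimes\cW_0\to\cV^p\to\Omega_Z^{p-\ell-1}\otimes\cW_1\to0.$$
Here $\cW_0$ and $\cW_1$ are vector bundles with fiber $H^0(K^\ell\otimes L(-2\xi_\mu))$ at $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the model \eqref{unordered} over $U$. On each $C^e\times B_m$ let $I$ be the ideal of the reduced preimage of $Z$, which is smooth by Lemma~\ref{terracini}. Let $F^n\Omega^\bullet$ be the $n$th power of the ideal generated by $I$ and $dI$. The quotient $\gr^n\Omega^p$ is canonically the sheaf of $p$-forms of weight $n$ on the total space of the normal bundle. The differential of \eqref{unordered} preserves $F$.

By Lemma~\ref{terracini}, these normal bundles form smooth families over $Z$. Their fibers at $\mu$ are the varieties $C^e\times B_{m-j}$ of the line bundle $L(-2\xi_\mu)$, where $e+(m-j)\leq\ell$. The identification is made by $dt$, so it respects the maps in \eqref{unordered}. Now filter $\gr^n\cK^p$ by the number $h$ of differentials coming from $Z$. The graded pieces are
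$$\Omega^h_Z\otimes\cR^{p-h}_n,$$
where $\cR^q_n$ is a perfect complex on $Z$. By base change and Proposition~\ref{model}, its derived fiber at $\mu$ is the weight $n$ part of $R\Gamma(\hs_\ell,\DB^q)$, formed with $L(-2\xi_\mu)$. This line bundle has degree at least $2g+2\ell-1$, so Theorem~\ref{cone} applies. Consequently
\begin{equation}\label{top}
\cH^i(\gr^n\cK^p)=0\quad\text{for all }i\geq\ell\text{ and }n\geq0.
\end{equation}

The filtration $F$ is cofinal with the filtration by powers of the ideal of $Z$. Apply the theorem on formal functions, as an isomorphism of pro-objects, to each term of \eqref{unordered}. By Artin--Rees and the five lemma, the completion of $\cH^i(\cK^p)$ along $Z$ is $\varprojlim\cH^i(\cK^p/F^n)$. Now \eqref{top} gives (1). It also shows that the transition maps are onto for $i=\ell-1$, so that $\cH^{\ell-1}(\cK^p)$ surjects onto
$$\cV^p:=\cH^{\ell-1}(\cK^p/F^2).$$

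Let $\ell\geq2$. By Theorem~\ref{cone}(2) we have $\gr^0\cK^p\simeq\Omega^p_Z$. Forms on $Z$ extend locally to the ambient space, so the connecting map $\Omega^p_Z\to\cH^1(\gr^1\cK^p)$ is zero. Hence $\cV^p=\cH^{\ell-1}(\gr^1\cK^p)$. By Theorem~\ref{cone}(3), the subcomplex $h\geq p-1$ of $\gr^1\cK^p$ has cohomology only in degree $0$. The quotient has two pieces, with $h=p-\ell$ and $h=p-\ell-1$. Both $\cR_1^\ell$ and $\cR_1^{\ell+1}$ are vector bundles placed in degree $\ell-1$, with the stated fibers. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{predb}]
Let $i\geq1$. As $\hs_k$ is affine, Theorem~\ref{cone}(1) gives $\cH^i(\DB^p_{\hs_k})=0$ for $p\leq i$. A chart is a retract of the open set $\{\mu(v)\neq0\}$ of the cone, so the same vanishing holds on $\sigma_k$. For $p+i>2k-1=\dim\sigma_k$ the sheaf is zero by Steenbrink's vanishing theorem, which holds on every variety \cite{St}.

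The variety $\sigma_k$ is smooth away from $\sigma_{k-1}$. By Proposition~\ref{strata}(1), the support of $\cH^i(\DB^p_{\sigma_k})$ therefore misses $\sigma_j\setminus\sigma_{j-1}$ for all $j\geq k-i$. So it lies in $\sigma_{k-1-i}$, which is empty if $i>k-2$.

Suppose that $i\leq k-2$, and apply Proposition~\ref{strata}(2) with $\ell=i+1$ and $j=k-1-i$. The space $H^0(K^\ell\otimes L(-2\xi_\mu))$ is non-zero. This is clear if $g\geq1$; if $g=0$, the line bundle has degree $\deg L-2k$, which is non-negative because $\sigma_k\neq\PP^r$. Since $\dim Z=2j-1$, the bundle $\cV^p$ has positive rank for $\ell\leq p\leq\ell+2j$, that is, for $i<p\leq2k-1-i$. The support then contains $\sigma_j$, which proves the theorem.

The first sentence of the corollary follows at once. If $g=0$, then $\sigma_k$ is a normal rational homology manifold \cite{Br}, and so it is pre-$m$-rational exactly when it is pre-$m$-Du Bois; see \cite[\S6]{CDOR}.
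\end{proof}

To treat an arbitrary variety, we place it between two curves.

\begin{proof}[Proof of Theorem~\ref{anyX}]
Put $\ell=i+1$ and $j=k-\ell$, and let $\Gamma$ be the rational normal curve of degree $2k$. Let $C_0\subset X$ be an integral curve on which the projection is generically defined and non-constant. Let $C$ be its normalization, $g$ the genus of $C$, and $f:C\to\PP^1$ the induced map. Choose a line bundle $L$ of degree at least $2g+2k$ containing the pull-back of $\OO_X(1)$. Then $f^*\OO(2k)\subset L$, and the linear maps
$$H^0(L)^*\to\CC^{r+1}\to H^0(\PP^1,\OO(2k))^*$$
restrict to $\hs_k(C)\to\hs_k(X)\to\hs_k(\Gamma)$. A non-zero section of $\OO(2k)$ defines compatible charts on all three.

Let $\mu$ be a general point of $\sigma_j(C)$ in the first chart, with images $\nu$ and $\mu'$ in the other two. We obtain maps of stalks
\begin{equation}\label{sandwich}
\cH^i(\DB^p_{\sigma_k(\Gamma)})_{\mu'}\to\cH^i(\DB^p_{\sigma_k(X)})_{\nu}\to\cH^i(\DB^p_{\sigma_k(C)})_{\mu}.
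\end{equation}
Use the notation of Proposition~\ref{strata} for $C$, and primes for $\Gamma$. The map from $Z$ to $Z'$ is defined near $\mu$ and is dominant. These varieties have the same dimension, so it is \'etale at $\mu$; moreover $\xi_{\mu'}=f_*\xi_\mu$. The map of models induced by $f$ preserves both filtrations in the proof of Proposition~\ref{strata}. So the composite \eqref{sandwich} is compatible with a map from the pull-back of $\cV'^{\,p}$ to $\cV^p$ which respects the exact sequences in part (2).

On the normal bundles, the map is the one attached to $f$ and to the inclusion $f^*\big(\OO(2k)(-2\xi_{\mu'})\big)\subset L(-2\xi_\mu)$. By Theorem~\ref{cone}(3), the maps on the fibers of $\cW_0$ and $\cW_1$ are therefore the pull-back
$$H^0\big(\PP^1,K_{\PP^1}^\ell(2k)(-2\xi_{\mu'})\big)\to H^0\big(C,K^\ell\otimes L(-2\xi_\mu)\big).$$
This is injective, and its source is $H^0(\OO_{\PP^1})\neq0$. Hence the fiber of $\cV'^{\,p}$ at $\mu'$ injects into the fiber of $\cV^p$ at $\mu$, and it is non-zero for $p$ in the given range. As the first term of \eqref{sandwich} surjects onto this fiber, the composite \eqref{sandwich} is non-zero. So its middle term is non-zero.

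The support of $\cH^i(\DB^p_{\sigma_k(X)})$ is closed, so it contains $\sigma_j(C_0)$. We may choose $C_0$ through any $j$ general points of $X$, and therefore the support contains $\sigma_j(X)$.
\end{proof}

\begin{cor}
Let $X$ be as in Theorem~\ref{anyX} and let $k\geq3$. At no point of $\sigma_{k-2}(X)$ does $\sigma_k(X)$ have a finite quotient singularity or a toric singularity.
\end{cor}

\begin{proof}
For such singularities every $\DB^p$ is a sheaf \cite[\S5]{DB}, \cite[V.4]{GNPP}, whereas $\cH^1(\DB^2)$ is non-zero at these points.
\end{proof}

\end{document}
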